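\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=0pt,leftmargin=9mm,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}
\newcommand{\df}[1]{\emph{#1}}
\newcommand{\set}[2]{\{#1 ~|~ #2\}}
\newcommand{\SEC}[1]{\textsection\ref{sec:#1}}
\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
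\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
\LARGE
Translational and great Darboux cyclides\\ via quadratic forms
\\[4mm]\large
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lubbes determined which Darboux cyclides can be sums of generalized circles in
Euclidean space or products of circles in the unit quaternions, and which
celestial Darboux cyclides can be covered by great circles.
We give a short proof of his theorem that needs no divisor classes,
no classification of cyclides and no computer.
A comparison of coefficients shows that a quartic product of circles is
the intersection of the 3-sphere with a cylinder over a circle.
The great cyclides are found by following the middle eigenvalue
along a pencil of quadratic forms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In this article, we give a short proof of the classification of translational
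and great Darboux cyclides in \cite[Theorem~1]{trans}.
Its background is a theorem of Skopenkov and Krasauskas \cite{sko}:
up to M\"obius equivalence, a surface with two circles through a general point
is a sum of circles, a product of circles, or a Darboux cyclide.
The classification says how the third class meets the first two.
We begin with the terminology of \cite{trans}.

A \df{surface} is an irreducible real algebraic surface whose real points are Zariski dense.
Surfaces in $\R^3$ are \df{M\"obius equivalent} if they are related,
up to Zariski closure, by a composition of inversions.
Let $\mu(x):=(x_1,x_2,x_3)/(1-x_4)$ be the stereographic projection
of the unit sphere $S^3\subset\R^4$.
The \df{model} of a surface $Z\subset\R^3$ is the Zariski closure $X$
of $\mu^{-1}(Z)$ in complex projective 4-space, and $\deg X$ is the \df{M\"obius degree} of~$Z$.
We say that $Z$ is \df{$\lambda$-circled} if a general real point of $X$ lies on
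exactly $\lambda\leq\infty$ circles in~$X$, and \df{celestial} if $\lambda\geq 2$.

We regard $S^3$ as the group of unit quaternions, and write $A+B$ and $A\star B$
for pointwise sums and products of sets. The surface $Z$ is
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item \df{Bohemian} if it is the Zariski closure of $A+B$,
where each of $A,B\subset\R^3$ is a circle or a line,
\item \df{Cliffordian} if it is the Zariski closure of $\mu(A\star B)$,
where $A,B\subset S^3$ are circles,
\item \df{great} if $\mu^{-1}(Z)$ is a union of arcs of great circles.
\end{itemize}
Surfaces of the first two kinds are also called \df{translational}.

The surfaces of M\"obius degree four are the \df{Darboux cyclides}.
Those whose model has no real singular points are called \df{ring}, \df{Perseus}
and \df{Blum cyclides} if $\lambda$ equals $4$, $5$ and $6$, respectively.
We abbreviate circular and elliptic cylinders by CY and EY,
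circular and elliptic cones by CO and EO,
and circular hyperboloids of one sheet by CH1.
For such a quadric $Q$, a \df{$Q$ cyclide} is a surface that is M\"obius equivalent to~$Q$.
All these names are applied to the models as well.

\begin{theorem}
\label{thm:x}
Let $Z\subset\R^3$ be a $\lambda$-circled surface of M\"obius degree $d$,
where $\lambda\geq 2$ and $(d,\lambda)\neq(8,2)$.
\begin{claims}
\item $Z$ is Bohemian exactly when it is a plane, a CY or an EY.
\item $Z$ is M\"obius equivalent to a Cliffordian surface exactly when
it is a ring, Perseus or CH1 cyclide.
\item $Z$ is M\"obius equivalent to a great celestial surface exactly when
it is a plane, a sphere, or a Blum, Perseus, ring, EO or CO cyclide.
\end{claims}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:x} is due to Lubbes \cite[Theorem~1]{trans}, except for the fact that
all Perseus and CH1 cyclides occur in (b).
That fact is \cite[Conjecture~1]{trans} and was proved by Frischauf, Lubbes and
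Schr\"ocker \cite[Theorem~II(c)]{fls}, whose proof of (b) depends on~\cite{trans}.
Our contribution is the proof.
The argument in \cite{trans} uses the divisor classes of lines and conics on
fourteen types of cyclides, a computer search through these classes,
and canonical forms for pairs of symmetric matrices.
We use none of these.
We quote two results: Klein's theorem on surfaces in a quadric (Theorem~\ref{thm:klein}),
and the list of possible degrees of celestial surfaces (Theorem~\ref{thm:deg}).
The latter is quoted in \cite{trans} too, and serves only to turn the hypothesis
on $(d,\lambda)$ into $d\leq 4$.
\END
\end{remark}

The proof is organized around two families of surfaces in $S^3$:
\begin{align*}
W_\alpha&:=\set{x\in S^3}{\alpha_1x_1^2+\alpha_2x_2^2=\alpha_3x_3^2+\alpha_4x_4^2},
&&\alpha\in\R_{>0}^4,\\
T_{a,b}&:=\set{x\in S^3}{(x_1-a)^2+x_2^2=b^2},
&&(a,b)\in\Delta,
\end{align*}
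where $\Delta:=\set{(a,b)\in\R^2}{a\geq 0,~0<b<1,~a+b\leq 1}$.
Their types are listed in Table~\ref{tab:x}.

\begin{table}[!ht]
\centering
\caption{The types of $W_\alpha$ and $T_{a,b}$ (see Lemmas~\ref{lem:W} and~\ref{lem:T}).}
\label{tab:x}
\medskip
\begin{tabular}{lll}
cyclide & $W_\alpha$ (great) & $T_{a,b}$ (Cliffordian)\\\hline
Blum    & $\alpha_1\neq\alpha_2$ and $\alpha_3\neq\alpha_4$ & --\\
Perseus & exactly one of $\alpha_1=\alpha_2$, $\alpha_3=\alpha_4$ & $a>0$ and $a+b<1$\\
ring    & $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$ & $a=0$\\
CH1     & -- & $a+b=1$
\end{tabular}
\end{table}

\subsection*{Overview}
In \SEC{model}, we attach a pencil of quadratic forms to a Darboux cyclide,
and in \SEC{pencil} we read off its circles from this pencil.
The Cliffordian, Bohemian and great cases are settled in \SEC{c}, \SEC{b} and \SEC{g};
these three sections are independent of each other.
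Theorem~\ref{thm:x} is assembled in \SEC{proof}.

\section{Surfaces in the M\"obius quadric}
\label{sec:model}

Let $s:=-x_0^2+x_1^2+x_2^2+x_3^2+x_4^2$ and let $\MS^3\subset\PP^4$ be its complex zero set.
Setting $x_0=1$ identifies the real points of $\MS^3$ with $S^3$.
We use the same symbol for a model and for its set of real points.
In these coordinates,
\begin{equation}
\label{eqn:mu}
\mu^{-1}(y)=\bigl(|y|^2+1:2y_1:2y_2:2y_3:|y|^2-1\bigr).
\end{equation}
Compositions of inversions correspond to the linear maps of $\R^5$ that preserve~$s$.
A vector $x\in\R^5$ is \df{timelike} if $s(x)<0$, and in that case one of these maps
sends it to a multiple of $e_0:=(1,0,0,0,0)$.
The circles in $S^3$ are cut out by the 3-dimensional subspaces of $\R^5$ that
contain a timelike vector, and the great circles by those that contain~$e_0$.

\begin{theoremext}[{Klein; see \cite[Exercise~II.6.5]{har}}]
\label{thm:klein}
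The ring $\CC[x_0,\ldots,x_4]/(s)$ is a unique factorization domain.
Hence the ideal of an irreducible surface of degree $d$ in $\MS^3$ is generated
by $s$ and one form of degree~$d/2$.
\end{theoremext}

For a real surface this form can be chosen real.
Thus the surfaces of M\"obius degree less than four are the planes and spheres.
A Darboux cyclide $X\subset\MS^3$ has an ideal $(s,q)$ with $q$ a real quadratic form,
and so it lies in no hyperplane. For $t\in\R$ we set
\[
q_t:=q-t\,s,
\]
and we let $K_t\subset\R^5$ be the kernel of the symmetric matrix of $q_t$.

Each $q_t$ has rank at least three, since otherwise it factors over $\CC$
and $X$ lies in a hyperplane.
Each $q_t$ is indefinite, since otherwise the real points of $X$ lie in~$K_t$.
By the Jacobian criterion, the real singular points of $X$ are given by the nonzero vectors
$x$ such that $s(x)=0$ and $x\in K_t$ for some $t\in\R$.

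\section{Pencils of quadrics and circles}
\label{sec:pencil}

Let $X$ be a Darboux cyclide.
We call $t\in\R$ \df{admissible} if $q_t$ has at most two positive and
at most two negative eigenvalues.
Its signature is then $(2,2)$, $(2,1)$ or $(1,2)$.
There are finitely many admissible values, as they are roots of the quintic~$\det q_t$.
The next lemma is classical; we follow Pottmann, Shi and Skopenkov
\cite[\textsection2.3 and \textsection2.4]{pot} (see also \cite[\textsection7]{trans}).

\begin{lemma}
\label{lem:count}
Let $X$ be a Darboux cyclide.
\begin{claims}
\item If $L\subset\R^5$ is spanned by a circle in $X$, then $q_t$ vanishes on $L$
for exactly one $t\in\R$, and this value is admissible.
\item $X$ is $\lambda$-circled, where $\lambda$ is the sum of $\rank q_t-2$
over all admissible~$t$.
\end{claims}
\end{lemma}

\begin{proof}
(a) The form $q|_L$ vanishes on the smooth conic defined by $s|_L$,
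so $q|_L=t\,s|_L$ for a unique~$t$.
Every 3-dimensional subspace of $\R^5$ meets $L$ nontrivially, so $q_t$ is definite on none of them.
Hence $t$ is admissible.

(b) Let $t$ be admissible.
The maximal subspaces $L$ on which $q_t$ vanishes have dimension three and contain~$K_t$.
In $\PP(\R^5/K_t)$ they are the lines of a doubly ruled quadric if $\rank q_t=4$,
and the points of a conic if $\rank q_t=3$.
Since $X$ lies in no hyperplane, a general real point $x\in X$ is neither in $K_t$
nor $s$-orthogonal to~$K_t$.
By the first property, $x$ lies in exactly $\rank q_t-2$ of the subspaces~$L$.
By the second, each of them contains a timelike vector $x+k$ with $k\in K_t$ small,
and thus cuts out a circle in~$X$.
By (a), every circle through $x$ is counted exactly once.
\end{proof}

\begin{lemma}
\label{lem:W}
Each $W_\alpha$ is a great Darboux cyclide.
It is a Blum, Perseus or ring cyclide according as none, one or both of the
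equalities $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$ hold.
\end{lemma}

\begin{proof}
For $q=\alpha_1x_1^2+\alpha_2x_2^2-\alpha_3x_3^2-\alpha_4x_4^2$, the matrix of $q-t\,s$ is
\[
\diag(t,~\alpha_1-t,~\alpha_2-t,~-\alpha_3-t,~-\alpha_4-t).
\]
Its rank is at least three for all complex $t$.
Thus $q$ is irreducible modulo $s$, and $(s,q)$ is prime by Theorem~\ref{thm:klein}.
There are real points, and all are smooth because $s$ is definite on each nonzero~$K_t$.
So $W_\alpha$ is a Darboux cyclide without real singular points.
It is great, as the zero set of $q$ in $\R^4$ is a union of planes through the origin.

We apply Lemma~\ref{lem:count}(b). The value $t=0$ contributes $2$ to~$\lambda$.
We may assume that $\alpha_1\leq\alpha_2$.
If $\alpha_1<\alpha_2$, then the signs at $t=\alpha_1$ and $t=\alpha_2$ are
$(+,0,+,-,-)$ and $(+,-,0,-,-)$, which contribute $2$ and~$0$.
If $\alpha_1=\alpha_2$, then the signs are $(+,0,0,-,-)$, which contribute~$1$.
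The values $-\alpha_3$ and $-\alpha_4$ behave in the same way.
Hence $\lambda$ is $6$ minus the number of equalities.
\end{proof}

\section{Cliffordian Darboux cyclides}
\label{sec:c}

We first identify the surfaces $T_{a,b}$, and then show that up to rotation
they are the only products of circles of degree at most four.

\begin{lemma}
\label{lem:T}
Let $(a,b)\in\Delta$.
\begin{claims}
\item If $a+b<1$, then $T_{a,b}$ is M\"obius equivalent to $W_{(\alpha_1,\alpha_2,1,1)}$
for some $0<\alpha_1\leq\alpha_2$, with equality exactly when $a=0$.
All such pairs $(\alpha_1,\alpha_2)$ occur.
\item If $a+b=1$, then $T_{a,b}$ is a CH1 cyclide.
Up to M\"obius equivalence, all CH1 cyclides occur.
\end{claims}
\end{lemma}

\begin{proof}
The homogeneous equation of $T_{a,b}$ is $h+x_2^2=0$, where $h:=(x_1-ax_0)^2-b^2x_0^2$.

(a) The pairs $(a,b)$ in question are parametrized by $a\pm b=\tanh(\theta\pm\eta)$,
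where $\theta\geq 0$ and $\eta>0$. Here $a=0$ exactly when $\theta=0$. Put $\rho:=\tanh\eta$.
A hyperbolic rotation of the $(x_0,x_1)$-plane preserves $s$ and moves the zeros
$x_1/x_0=\tanh(\theta\pm\eta)$ of $h$ to $\pm\rho$.
It also preserves the determinant $-b^2$ of $h$, and the positive sign of $h$ on the line $x_0=x_1$.
Hence it turns $h$ into $(b/\rho)\,x_1^2-b\rho\,x_0^2$.
After dividing by $b\rho$ and subtracting $s$, the equation of the surface reads
\[
\Bigl(\frac1{\rho^2}-1\Bigr)x_1^2+\Bigl(\frac1{b\rho}-1\Bigr)x_2^2=x_3^2+x_4^2.
\]
The number $\rho$ is arbitrary in $(0,1)$, and
$b=\sinh2\eta/(\cosh2\theta+\cosh2\eta)$ decreases strictly from $\rho$ towards $0$
as $\theta$ runs through $[0,\infty)$. This proves (a).

(b) For $x_0=1$ we have $h=a\,(1-x_1)^2-b\,(1-x_1^2)$.
The stereographic projection $y:=(x_2,x_3,x_4)/(1-x_1)$ satisfies $|y|^2=(1+x_1)/(1-x_1)$.
Dividing $h+x_2^2=0$ by $(1-x_1)^2$ therefore gives $a-b\,|y|^2+y_1^2=0$, that is,
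\[
b\,(y_2^2+y_3^2)-a\,y_1^2=a.
\]
The ratio $a/b$ takes all positive values, so we obtain every CH1 up to similarity.
\end{proof}

\begin{proposition}
\label{prp:c}
A surface $X\subset\MS^3$ of degree at most four is Cliffordian if and only if
a rotation of $S^3$ maps it to $T_{a,b}$ for some $(a,b)\in\Delta$.
\end{proposition}

\begin{proof}
We write quaternions as $z+w\qj$ with $z=x_1+x_2\qi$ and $w=x_3+x_4\qi$ in $\CC$,
so that $\qj z=\bar z\qj$.
The rotations of $S^3$ are the maps $x\mapsto gxg'$ with $g,g'\in S^3$,
and thus they preserve the class of Cliffordian surfaces.
Every circle is a rotated copy of some
\[
O_c:=\set{ru+c\,\qj}{u\in\CC,~|u|=1},\qquad -1<c<1,\quad r:=\sqrt{1-c^2}.
\]
Hence every product of circles is a rotated copy of $O_c\,m\,O_{c'}$ for some $m\in S^3$.
We can write $m=\omega\,(m_1+m_2\qj)\,\omega'$ with real $m_1,m_2\geq 0$ and
unit complex numbers $\omega,\omega'$.
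We have $O_c\,\omega=\bar\omega\,O_c$, $\omega'O_{c'}=O_{c'}\,\bar\omega'$ and $O_c\,\qj=\qj\,O_c$.
So after a further rotation $m=m_1+m_2\qj$, where either $m=1$ or $m_1m_2\neq0$.

Let $r':=\sqrt{1-c'^2}$ and $|u|=|v|=1$. Then $m\,(r'v+c'\qj)=P+R\,\qj$, where
\[
P:=m_1r'v-m_2c',\qquad R:=m_2r'v^{-1}+m_1c'.
\]
Thus $O_c\,m\,O_{c'}$ is parametrized by
\begin{equation}
\label{eqn:zw}
\begin{aligned}
z&=ruP-c\bar R=rr'm_1\,uv-rc'm_2\,u-cr'm_2\,v-cc'm_1,\\
w&=ruR+c\bar P=rr'm_2\,uv^{-1}+rc'm_1\,u+cr'm_1\,v^{-1}-cc'm_2.
\end{aligned}
\end{equation}

\textbf{Claim 1.} \textit{Up to the rotation $x\mapsto -x$, the surfaces
$O_c\star O_{c'}$ are precisely the surfaces $T_{a,b}$ with $(a,b)\in\Delta$.}

For $m=1$ we have $z=rr'uv-cc'$ and $w=u\,(rc'+cr'(uv)^{-1})$.
Since $uv$ and $u$ vary independently, the product consists of all points of $S^3$
with $|z+cc'|=rr'$.
Put $a:=|cc'|$ and $b:=rr'>0$. Then $a+b\leq1$ by the Cauchy--Schwarz inequality,
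and for $b=1$ the product is only a circle.
Conversely, given $(a,b)\in\Delta$, we choose $0\leq\psi\leq\varphi<\pi/2$ with
$\cos(\varphi\mp\psi)=b\pm a$.
Then $c=\sin\varphi$ and $c'=-\sin\psi$ yield $T_{a,b}$. This proves Claim~1.

\textbf{Claim 2.} \textit{If $m_1m_2\neq0$ and the Zariski closure $X$ of $O_c\,m\,O_{c'}$
is a surface of degree at most four, then $X=T_{0,b}$ for some $0<b<1$.}

By Theorem~\ref{thm:klein}, some real polynomial $f$ of degree at most two
vanishes on $X$ but not on~$S^3$. After replacing $w\bar w$ by $1-z\bar z$, it has the form
\[
f=\kappa+\gamma\,z\bar z+
2\operatorname{Re}\bigl(\beta_1z^2+\beta_2w^2+\beta_3zw+\beta_4z\bar w+\delta z+\varepsilon w\bigr),
\]
with $\kappa,\gamma$ real and the other coefficients complex.
Substituting \eqref{eqn:zw} gives a Laurent polynomial in $u$ and $v$
that vanishes for $|u|=|v|=1$, and hence is zero.
Note that the first terms of $z$ and $w$ on the right of \eqref{eqn:zw} are nonzero,
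and that conjugation inverts the monomials.

The monomial $u^2v^2$ occurs only in $z^2$, and $u^2v^{-2}$ only in $w^2$,
so $\beta_1=\beta_2=0$.
Of the remaining terms, only $zw$ has degree two in $u$ and only $z\bar w$ has degree two in $v$,
so $\beta_3=\beta_4=0$.
The coefficient of $u$ now gives
\[
\delta P+\varepsilon R-\gamma c\,PR=0,
\qquad\text{where}\qquad
PR=c'm_1P-c'm_2R+m_1m_2.
\]
The Laurent polynomials $P,R,1$ are linearly independent and $m_1m_2\neq0$,
so $P,R,PR$ are linearly independent too. Hence $\delta=\varepsilon=0$ and $f=\kappa+\gamma|z|^2$.
Thus $|z|$ has a constant value $b$ on $X$, and $0<b<1$ because $X$ is a surface.
Since $T_{0,b}$ is irreducible by Lemmas~\ref{lem:T}(a) and~\ref{lem:W}, it equals~$X$.

The proposition follows from Claims~1 and~2.
\end{proof}

\section{Bohemian Darboux cyclides}
\label{sec:b}

Pottmann observed that a general sum of two circles is not a Darboux cyclide
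(see \cite[Example~3.9]{ns}).
We treat all such sums at once by means of their classical quartic equation.

\begin{proposition}
\label{prp:b}
A surface $Z\subset\R^3$ of M\"obius degree at most four is Bohemian if and only if
it is a plane, a CY or an EY.
\end{proposition}

\begin{proof}
A plane is a sum of two lines.
The cylinder $y_1^2/a^2+y_2^2/b^2=1$ with $a\geq b>0$ is the sum of the $y_3$-axis and
the circle $(a\cos\varphi,\,b\sin\varphi,\,\sqrt{a^2-b^2}\,\sin\varphi)$.

Conversely, let $Z$ be the Zariski closure of $A+B$.
If $A$ or $B$ is a line, or if they are circles in parallel planes,
then $Z$ is a plane or a possibly oblique cylinder over a circle, as required.
It remains to exclude that $A$ and $B$ are circles in non-parallel planes.
We may assume that both are centered at the origin, with radii $r$ and~$r'$.
Choose orthonormal bases $(e,e')$ and $(e,e'')$ of their planes,
and write $y=\xi e+\eta e'+\zeta e''$. Then $A+B$ consists of the points
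\[
(\xi,\eta,\zeta)=(r\cos\varphi+r'\cos\psi,~r\sin\varphi,~r'\sin\psi).
\]
Put $U:=r^2-\eta^2$ and $V:=r'^2-\zeta^2$.
Over each $(\eta,\zeta)$ in the nonempty open set where $U,V>0$ and $U\neq V$,
the sum has four distinct points $\xi=\pm\sqrt U\pm\sqrt V$. These are the roots of
\[
G:=(\xi^2-U-V)^2-4\,UV.
\]
By Theorem~\ref{thm:klein} and \eqref{eqn:mu}, a nonzero polynomial
$F=\gamma\,|y|^4+(\text{terms of degree}\leq3)$ with $\gamma\in\R$ vanishes on~$Z$.
The difference $F-\gamma G$ has degree at most three in $\xi$,
but four roots over each point of our open set.
Therefore $F=\gamma G$, and in particular $\gamma\neq0$.
The terms of degree four give $|y|^4=(\xi^2+\eta^2+\zeta^2)^2-4\eta^2\zeta^2$.
This is impossible, as the right side vanishes at $(\xi,\eta,\zeta)=(0,1,1)$.
\end{proof}

\section{Great Darboux cyclides}
\label{sec:g}

Adapting a term from \cite{trans}, we call a Darboux cyclide \df{elliptic}
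if $K_t$ contains a timelike vector for some admissible~$t$.
This property is M\"obius invariant.
In the next lemma we track the signature along the pencil, which is a standard device
in the study of intersections of quadrics (see for instance \cite{tu}).

\begin{lemma}
\label{lem:middle}
A $\lambda$-circled Darboux cyclide with $\lambda\geq3$ and without real singular points is elliptic.
\end{lemma}

\begin{proof}
Let $\nu(t)$ be the third largest of the five eigenvalues of $q_t$, counted with multiplicity.
The function $\nu$ is continuous and its zeros are exactly the admissible values.
There are finitely many of these, and at least two by Lemma~\ref{lem:count}(b).

Suppose that the cyclide is not elliptic, and let $t$ be admissible.
As there are no real singular points, $s$ is positive definite on $K_t$.
Hence $\R^5=K_t\oplus N$, where $N$ is the $s$-orthogonal complement of $K_t$.
This sum is orthogonal for all the forms $q_{t+\epsilon}=q_t-\epsilon s$.
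On $N$, the form $q_t$ is nondegenerate, so $q_{t+\epsilon}$ has the same signature there
when $|\epsilon|$ is small. On $K_t$, we have $q_{t+\epsilon}=-\epsilon s$.
Thus for small $\epsilon>0$ the form $q_{t+\epsilon}$ is nondegenerate with at most two
positive eigenvalues, which means that $\nu(t+\epsilon)<0$.
In the same way, $\nu(t-\epsilon)>0$.

So $\nu$ passes from positive to negative at each of its zeros.
For two consecutive zeros this contradicts the intermediate value theorem.
\end{proof}

\begin{proposition}
\label{prp:g}
Let $X$ be a Darboux cyclide.
\begin{claims}
\item If $X$ is elliptic, then it is an EO or CO cyclide, or M\"obius equivalent to some~$W_\alpha$.
\item If $X$ is a Blum, Perseus or ring cyclide, then it is M\"obius equivalent to some~$W_\alpha$.
\item $X$ is M\"obius equivalent to a great surface if and only if it is a
Blum, Perseus, ring, EO or CO cyclide.
\end{claims}
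\end{proposition}

\begin{proof}
(a) We may assume that $e_0\in K_t$ with $t$ admissible, so that $q_t$ does not involve~$x_0$.
We diagonalize $q_t$ by an orthogonal transformation of $\R^4$.
If its signature is $(2,2)$, then we obtain some $W_\alpha$.
Otherwise, we obtain $\pm q_t=\alpha_1x_1^2+\alpha_2x_2^2-\alpha_3x_3^2$ with all $\alpha_i>0$.
By \eqref{eqn:mu}, $X$ is then the model of the cone $\alpha_1y_1^2+\alpha_2y_2^2=\alpha_3y_3^2$.

(b) This follows from Lemma~\ref{lem:middle} and (a),
because the vertex of a cone is a real singular point.

(c) A cone with vertex at the origin is great, since lines through the origin
correspond to great circles.
Together with (b) and Lemma~\ref{lem:W}, this proves the $\Leftarrow$ direction.

For the $\Rightarrow$ direction we may assume that $X$ is great.
Let $\ell_t(x):=q_t(e_0,x)$, where $q_t(\cdot,\cdot)$ is the bilinear form of~$q_t$.
The span of a great circle in $X$ contains $e_0$, so by Lemma~\ref{lem:count}(a)
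the linear form $\ell_t$ vanishes on this circle for some admissible~$t$.
Hence the product of these finitely many linear forms vanishes on~$X$.
As $X$ is irreducible and lies in no hyperplane, some $\ell_t$ is zero, that is, $e_0\in K_t$.
Thus $X$ is elliptic, and we conclude by (a) and Lemma~\ref{lem:W}.
\end{proof}

\section{Combining the results}
\label{sec:proof}

The following is part of \cite[Theorem~1]{circle}; see \cite[Theorem~II(a)]{fls} for another proof.

\begin{theoremext}[Lubbes]
\label{thm:deg}
If a surface in $\R^3$ of M\"obius degree $d$ is $\lambda$-circled with $\lambda\geq2$,
then $d\in\{2,4\}$ or $(d,\lambda)=(8,2)$.
\end{theoremext}

\begin{proof}[Proof of Theorem~\ref{thm:x}]
By Theorem~\ref{thm:deg}, we have $d\in\{2,4\}$.

(a) This is Proposition~\ref{prp:b}.

(b) By Proposition~\ref{prp:c}, $Z$ is M\"obius equivalent to a Cliffordian surface
exactly when its model is M\"obius equivalent to some $T_{a,b}$.
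By Lemmas~\ref{lem:T} and~\ref{lem:W}, each $T_{a,b}$ is a ring, Perseus or CH1 cyclide,
and all CH1 cyclides occur.
A ring or Perseus cyclide is M\"obius equivalent to some $W_\alpha$ by Proposition~\ref{prp:g}(b),
and $\alpha_1=\alpha_2$ or $\alpha_3=\alpha_4$ by Lemma~\ref{lem:W}.
After permuting the coordinates and scaling the equation, we have
$\alpha_3=\alpha_4=1$ and $\alpha_1\leq\alpha_2$.
Hence this cyclide occurs as well, by Lemma~\ref{lem:T}(a).

(c) If $d=2$, then $Z$ is a plane or a sphere. It is thus M\"obius equivalent to a plane
through the origin, which is great.
If $d=4$, then we apply Proposition~\ref{prp:g}(c).
In both cases the great surface is celestial, as it is M\"obius equivalent to~$Z$.
\end{proof}

\end{document}
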